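\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}

\title{Disappearance of the last extended state in a disordered
one-dimensional ring threaded by an Aharonov-Bohm flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extended states of a weakly disordered Anderson ring of $N$ sites
threaded by an Aharonov-Bohm (A-B) flux are counted rigorously, in an
energy window whose largest Thouless localization length is $\xi$. For
$N\simeq\alpha\xi\ln N$, the number of eigenstates with inverse
localization length at most $a/\xi$, $0<a<1$, is
$N^{1-\alpha(1-a)^2/2+o(1)}$ at every flux. Thus almost all states are
localized, but the last extended state survives up to the sharp
threshold $N\simeq2\xi\ln\xi$. Beyond it the largest single-level
current falls as $N^{-(\alpha-\sqrt{2\alpha})+o(1)}$. States whose
envelope varies by at most a factor $K$ disappear at
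$N\simeq\xi\ln\xi/2\kappa$, and this threshold does depend on the flux.
At generic flux $\kappa$ is the lowest Dirichlet eigenvalue of a
hyperbolic disc. At integer or half-integer flux it takes the strictly
larger value $\frac14+\pi^2/\ln^2K$.
\end{abstract}

\maketitle

A sizeable persistent current\cite{BIL} needs eigenstates which reach
all the way round a ring, so it matters up to what perimeter such
states survive disorder. Heinrichs\cite{H} concluded from a second
order expansion that an A-B flux removes localization at leading order
in weak disorder, and that it opens a quasi-metallic range of
perimeters. Other work points the opposite way. The flux can be moved
into the boundary condition\cite{BY}, which leaves the Lyapunov
exponent unchanged, and the current in long rings is exponentially
small\cite{CGRS,Dor,Kol}. Haeming\cite{Hae} has proved that, at fixed
bounded disorder and $N\to\infty$, all eigenstates of the ring decay at
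the Lyapunov rate for every flux. For open chains with weak disorder,
the states near a given energy are known to pass from extended to
localized when the length is of the order of the localization length
$\xi$\cite{KVV,RV,DL}.

These results do not say when the \emph{last} extended state is lost,
nor whether the flux delays its loss. Rare, nearly transparent
configurations are familiar from Pendry's necklace states\cite{Pen}.
Klopp and Schenker\cite{KS} have bounded the number of atypically wide
eigenfunctions at fixed disorder, without sharp constants. In this note
we answer both questions, with exact constants, for the model of
Ref.~\cite{H}. The results are Eqs.~\eqref{res1}, \eqref{res2},
\eqref{res3} and \eqref{res4}, which to our knowledge are new. The
description of a weakly disordered transfer matrix by hyperbolic
Brownian motion is classical\cite{GV,KVV}. We realize it at almost $N$
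energies at once by exactly independent Brownian motions, so that the
counting becomes that of Derrida's random energy model\cite{Der}. We
then show how rare Brownian paths close up into eigenstates of the ring.

The ring is described by
\begin{equation}\label{model}
-e^{i\phi/N}\psi_{n+1}-e^{-i\phi/N}\psi_{n-1}+\varepsilon V_n\psi_n
=E\psi_n,\qquad n \bmod N,
\end{equation}
where $\phi/2\pi$ is a fixed flux in units of the flux quantum and
$V_1,\dots,V_N$ are independent standard Gaussian variables. For
$u_n=e^{i\phi n/N}\psi_n$ this reads
\begin{equation}\label{gauge}
(Hu)_n\equiv-u_{n+1}-u_{n-1}+\varepsilon V_nu_n=Eu_n,\qquad
u_{n+N}=e^{i\phi}u_n .
\end{equation}
The eigenvalues are almost surely simple, because the discriminant of
the characteristic polynomial is a non-zero polynomial in the $V_n$. We
fix a closed interval $I$ of positive length inside $(-2,0)$ or $(0,2)$,
and put $E=-2\cos k$, $0<k<\pi$, and $\beta=\varepsilon/(2\sin k)$. The
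Thouless inverse localization length\cite{Th} is $\beta^2/2$, and we
define
\begin{equation}\label{xi}
\frac1\xi=\min_{E\in I}\frac{\beta^2}{2}
=\min_{E\in I}\frac{\varepsilon^2}{2(4-E^2)} .
\end{equation}

To measure the localization of an individual state we split it into
right- and left-moving amplitudes $x_n=(x_n^+,x_n^-)^T$, by
$u_n=x_n^++x_n^-$ and $u_{n+1}=e^{ik}x_n^++e^{-ik}x_n^-$. The envelope
$\rho_n=|x_n|^2$ is constant in a clean ring. It always lies between two
constant multiples of $|u_n|^2+|u_{n+1}|^2$. The current
$j=|x_n^+|^2-|x_n^-|^2$ does not depend on $n$. For a normalized
eigenstate we define the contrast, the inverse localization length and
the relative current by
\begin{equation}\label{obs}
\Gamma=\frac{\max_n\rho_n}{\min_n\rho_n},\qquad
\Lambda=\frac{\ln\Gamma}{N},\qquad
J=\frac{N}{2\sin k}\left|\frac{\partial E}{\partial\phi}\right|=N|j| .
\end{equation}
The last equality is the Hellmann-Feynman formula. An amplitude decaying
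as $e^{-|n|/\xi}$ both ways round the ring has $\Lambda=1/\xi$, and a
plane wave has $\Lambda=0$, $J=1$. We call states extended if
$\xi\Lambda\to0$. Among the eigenstates with energy in $I$, let
$\mathcal N(a)$ be the number with $\Lambda\le a/\xi$, and
$\mathcal M(K)$ the number with $\Gamma\le K$.

We study the limit
\begin{equation}\label{limit}
\varepsilon\to0,\qquad N\to\infty,\qquad
\frac{N}{\xi\ln N}\to\alpha\in(0,\infty),
\end{equation}
in which $N=\varepsilon^{-2+o(1)}$ and
$t\equiv2N/\xi=(2\alpha+o(1))\ln N$. For a random count $X$, the
notation $X\doteq N^s$ means that $\ln X/\ln N\to s$ in probability if
$s>0$, and that $X=0$ with probability tending to one if $s<0$. No claim
is made for $s=0$. A probability is overwhelming if it is $1-O(N^{-p})$
for every $p$. Positive constants $C,c$ do not depend on $\varepsilon$,
and all estimates are uniform for energies near $I$.

We begin with some elementary bounds on transfer matrices. The recursion
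in \eqref{gauge} is $x_n=A_nx_{n-1}$, where
\begin{equation}\label{step}
A_n=(1-i\beta V_nQ)R(k),\qquad
Q=\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\qquad
R(\theta)=\begin{pmatrix}e^{i\theta}&0\\0&e^{-i\theta}\end{pmatrix}.
\end{equation}
The matrices $T(n,n')=A_n\cdots A_{n'+1}$ belong to $SU(1,1)$, so they
have the same norm as their inverses. An eigenstate satisfies
$T(N,0)x_0=e^{i\phi}x_0$. Suppose that $\varepsilon|V_n|\le1$ and
that, at energy $E$, all transfer matrices within an arc of $\ell$ sites
have norm at most $b$. Then on that arc
\begin{equation}\label{pert}
\|T_{E'}-T_E\|\le C\ell b^2|E'-E|\qquad
\text{if }\ \ell b|E'-E|\le c .
\end{equation}
This follows from the identity
$T_{E'}(n,n')-T_E(n,n')=\sum_iT_E(n,i)(A_{i,E'}-A_{i,E})T_{E'}(i-1,n')$,
which first gives $\|T_{E'}\|\le2b$ and then \eqref{pert}.

Fix a small $\eta>0$, to be sent to zero after $\varepsilon$, and put
\begin{equation}\label{scales}
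m=\lfloor\varepsilon^{-2+2\eta}\rfloor,\qquad
h=\beta^2m\asymp\varepsilon^{2\eta},\qquad N/m=N^{\eta+o(1)} .
\end{equation}
Let $\Omega$ be the event that, for all energies near $I$ and all arcs
with $0\le n-n'\le2m$,
\begin{equation}\label{omega}
|V_n|\le\ln N,\qquad
\Bigl|\sum_{i=n'+1}^nV_i\Bigr|\le\sqrt m\ln N,\qquad
\|T(n,n')-R(k(n-n'))\|\le\varepsilon^{\eta/2}.
\end{equation}
This event has overwhelming probability. The first two bounds are
Gaussian tail estimates. For the third, $R(-k(n-n'))T(n,n')$ is a
martingale in $n$, so by the Burkholder and Gronwall inequalities it is
$1+O(\sqrt h)$ in every $L^p$. We apply Markov's inequality on an energy
net of spacing $N^{-2}$ and interpolate by \eqref{pert}.

On $\Omega$, a small contrast forces small transfer matrices. At the
energy of an eigenstate of contrast $\Gamma$,
\begin{equation}\label{wron}
\|T(n,n')\|\le C(N/m)\,\Gamma,\qquad0\le n-n'\le N .
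\end{equation}
To see this, cut the arc at points $n_i$ at most $m$ apart. At each one
use an $SU(2)$ basis whose first vector is $x_{n_i}/r_i$, with
$r_i=|x_{n_i}|$. The matrix from $n_i$ to $n_{i+1}$ becomes upper
triangular, with diagonal $(r_{i+1}/r_i,\,r_i/r_{i+1})$ and a corner
entry $c_i$, $|c_i|\le2$. The product has diagonal entries at most
$\sqrt\Gamma$ and corner entry
$|x_n||x_{n'}|\sum_ic_i/(r_ir_{i+1})$, which gives \eqref{wron}.

Next we compare the transfer matrices with Brownian motions. Let $W$ be a
complex Brownian motion with $\langle|W(s)|^2\rangle=s$, the brackets
denoting expectation, and let
\begin{equation}\label{sde}
dG=\Xi(dW)G+\tfrac12G\,ds,\qquad G(0)=1,\qquad
\Xi(z)=\begin{pmatrix}0&z\\ \bar z&0\end{pmatrix}.
\end{equation}
Let $o$ be the centre of the Poincar\'e disc of curvature $-1$. Then
$w(s)=G(s)^{-1}o$ is hyperbolic Brownian motion with generator $\Delta$.
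Its distance from $o$ is $r=\ln\|G\|^2$ and obeys
$dr=\coth r\,ds+\sqrt2\,dB$, with $B$ a standard real Brownian motion.
For a vector $v$ with current $j$, It\^o's formula shows that
$|G(s)v|^2$ is a diffusion with generator
\begin{equation}\label{Lj}
L_j=\partial_x(x^2-j^2)\partial_x .
\end{equation}
In particular, if $j=0$ then $\ln|G(s)v|^2$ is a Brownian motion with
drift $1$ and variance $2s$.

Put $S_n=V_1+\dots+V_n$, $\theta_n=kn-\beta S_n$ and
$Y_n=R(-\theta_n)T(n,0)$. For the following construction we continue the
$V_n$ beyond $N$ by fresh independent variables. We claim that $G$ can be
chosen so that, for fixed $\tau$ and $p$ and every multiple $n'$ of $m$,
\begin{equation}\label{couple}
\Bigl\langle\max_{0\le n-n'\le\tau/\beta^2}
\bigl\|Y_nY_{n'}^{-1}-G(\beta^2n)G(\beta^2n')^{-1}\bigr\|^p
\Bigr\rangle^{1/p}\le Ch^{1/4}.
\end{equation}
We claim moreover that, for the energies in $I$ on the grid
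$k\in(\pi/m)\mathbb Z$, the processes $G=G_k$ can be chosen independent
of one another and of the sequence $(S_{lm})_{l\ge0}$.

For the proof, put $\vartheta_n=kn-\beta S_{n-1}$. Direct multiplication
gives
\begin{equation}\label{expand}
Y_nY_{n-1}^{-1}=1+\tfrac12\beta^2V_n^2
+\Xi\bigl((-i\beta V_n+\beta^2V_n^2)e^{-2i\vartheta_n}\bigr)
+O(|\beta V_n|^3).
\end{equation}
On the segment $lm<n\le(l+1)m$ let $\zeta_l=\sum V_ne^{-2ikn}$. Since
$k$ stays away from multiples of $\pi/2$, the sums of $e^{2ikn}$ and
$e^{4ikn}$ over a segment are bounded. Hence a deterministic real-linear
map $1+O(1/m)$ turns $\zeta_l$ into an isotropic complex Gaussian
$\tilde\zeta_l$ of variance $m$. The variables
\begin{equation}\label{dW}
\delta W_l=-i\beta e^{2i\beta S_{lm}}\tilde\zeta_l
\end{equation}
are isotropic Gaussians of variance $h$, each independent of the earlier
segments. We take them as the increments of $W$ over the intervals
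$[lh,(l+1)h]$, and fill in independent Brownian bridges.

Both $P_l=Y_{(l+1)m}Y_{lm}^{-1}$ and $P_l'=G((l+1)h)G(lh)^{-1}$ have the
form
\begin{equation}\label{segment}
1+\Xi(\delta W_l)+\tfrac h2+e_l ,
\end{equation}
where, conditionally on the earlier segments, the remainder $e_l$ is
$O(h)$ in every $L^p$ and has mean $O(h^{3/2})$. For $P_l'$ this is
immediate from \eqref{sde}. For $P_l$ we sum the increments given by
\eqref{expand}, using that $Y_{n-1}Y_{lm}^{-1}$ and
$e^{2i\beta(S_{n-1}-S_{lm})}$ are $1+O(\sqrt h)$ in $L^p$ within the
segment. The linear terms have mean zero and, by Burkholder's inequality,
sum to $\Xi(\delta W_l)+O(h)$. The quadratic terms are $O(h)$, with mean
$h/2+O(\beta^2)+O(h^{3/2})$ because $\sum e^{-2ikn}$ is bounded. The
cubic terms are $O(\beta h)$. For small $\eta$ both $\beta^2$ and
$\beta h$ are $O(h^{3/2})$, which proves \eqref{segment}.

Let $\Pi_l$ and $\Pi_l'$ be the products of the $P$'s and of the $P'$'s
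from site $n'$ to site $lm$. Their difference $F_l$ satisfies
$F_{l+1}-F_l=(P_l-1)F_l+(P_l-P_l')\Pi_l'$. Over at most $\tau/h$ steps,
the martingale part and the mean part of the last term each sum to
$O(\sqrt h)$ in $L^p$. The Burkholder and Gronwall inequalities therefore
give $\max_l\|F_l\|=O(\sqrt h)$ in $L^p$. The variation inside a segment
is $O(\sqrt h)$, and its maximum over the segments is $O(h^{1/2-1/p})$.
Taking $p\ge4$ proves \eqref{couple}.

On the grid, the frequencies $2k$ are distinct multiples of $2\pi/m$
lying in $(0,\pi)$ or in $(\pi,2\pi)$. The sequences $1$, $\cos2kn$ and
$\sin2kn$ are then mutually orthogonal on every segment. So the
$\zeta_l(k)$ are already isotropic, and they are independent of one
another and of $(S_{lm})$. Conditionally on $(S_{lm})$ the phases in
\eqref{dW} are constants, and they do not change this joint law. This
proves the second claim. By Markov's inequality, with overwhelming
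probability the error in \eqref{couple} is below $\varepsilon^{\eta/4}$
for all grid points and all $n'\le N$ at once.

From now on we call $\beta^2\ell$ the duration of $\ell$ sites, so that
the whole ring has duration $t_k=\beta^2N\ge t$. Blocks of a given
duration are rounded down to whole segments, which changes their
duration by $o(1)$.

We now bound $\mathcal N(a)$ from above, for $0<a<1$. Let $|v|=1$, $j=0$
and $q=1-a$. By \eqref{couple}, the mean of $|Tv|^{-q}$ over a block of
unit duration tends to $e^{-q/2+q^2/4}$, uniformly in $v$. The moments
needed for this are bounded because $|Tv|^{-1}\le\|T\|$. Different blocks
are independent and preserve $j=0$. Put $b=C(N/m)e^{at/2}$. For
$N-2m\le n\le N$, Markov's inequality gives
\begin{equation}\label{chern}
\mathbb P\bigl(\|T(n,0)\|\le b\bigr)
\le b^q\,e^{-(q/2-q^2/4-o(1))t}
\le N^{-\alpha(1-a)^2/2+\eta+o(1)} .
\end{equation}

This is a statement at fixed energy. To pass to eigenvalues we use
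Wegner's averaging idea\cite{Weg}, applied to a whole arc so that only a
small power of $N$ is lost. Partition the ring into at most $N/m$ arcs
with between $m$ and $2m$ sites. Every normalized eigenstate has weight
at least $m/N$ on one of them. Fix such an arc $A$, and let
$\mathcal E\subset I$ be the set of energies at which the transfer matrix
across the complement of $A$ has norm at most $b$. On $\Omega$, every
state counted by $\mathcal N(a)$ has its energy in $\mathcal E$, by
\eqref{wron}.

Write $V=V^\circ+s\mathbf 1_A/\sqrt{|A|}$, where $s$ is a standard
Gaussian independent of $V^\circ$. The set $\mathcal E$ does not depend
on $s$, and $|s|\le\ln N$ on $\Omega$. The ordered eigenvalues $E_i(s)$
increase with $s$, with slope $\varepsilon/\sqrt{|A|}$ times the weight
of the state on $A$. Let $Z(s)$ be the number of eigenvalues in
$\mathcal E$ whose weight on $A$ is at least $m/N$. Changing variables
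from $s$ to $E_i(s)$, we get
\begin{equation}\label{wegner}
\int_{-\ln N}^{\ln N}Z(s)\,ds\le
\frac Nm\,\frac{\sqrt{|A|}}{\varepsilon}\int_{\mathcal E}n(E)\,dE ,
\end{equation}
where $n(E)$ is the number of levels which pass through $E$ as $s$
crosses this range.

If $\Omega$ holds for at least one $s$, then $n(E)\le5$ for almost every
$E$. Indeed, cutting the two bonds at the ends of $A$ changes the number
of levels below $E$ by at most $2$, at each end of the range of $s$.
After the cut only the levels of $A$ move, and they move rigidly by
$O(\varepsilon\ln N/\sqrt m)=o(1/m)$. At most one of them can cross $E$.
Otherwise, by \eqref{omega}, two orthogonal eigenvectors of the isolated
arc would both be proportional to $\sin kn+o(1)$, with $n$ counted from
its end. We now average \eqref{wegner}, use
$\sqrt{|A|}/\varepsilon\le N$ and \eqref{chern}, and sum over the arcs:
\begin{equation}\label{upper1}
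\langle\mathcal N(a)\mathbf 1_\Omega\rangle
\le N^{1-\alpha(1-a)^2/2+3\eta+o(1)} .
\end{equation}

For the matching lower bound fix $0<a'<a$ and take $\eta$ small. Choose an
interval $I'$ in the interior of $I$ on which $t_k\le(1+\eta)t$. It
contains at least $cm$ grid points. Take a large $\tau$ and then a much
larger $\tau_0$. Call a grid point of $I'$ good if two conditions hold.
First, $\|G_k(s)\|\le2$ for $s\le\tau_0$. Second,
$\|G_k(s)G_k(s')^{-1}\|^2\le e^{a'\tau}$ throughout each of the following
blocks of duration $\tau$, where $s'$ is the start of the block.

The first condition has a fixed positive probability. To estimate the
second on one block, put $\mu=1-a'+4\eta$ and define $r_0$ by
$\coth r_0=1+\eta$. Suppose that $|\sqrt2B(s)+\mu s|\le\eta\tau$ for all
$s\le\tau$. Integrating the equation for $r$ from its last visit to $r_0$
gives $r\le r_0+(a'-3\eta)\tau+2\eta\tau$, which is at most $a'\tau$ for
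large $\tau$. By the Cameron-Martin formula and Jensen's inequality, this
event has probability at least
\begin{equation}\label{cm}
e^{-\mu^2\tau/4}\,
\mathbb P\Bigl(\sup_{s\le\tau}|\sqrt2B(s)|\le\eta\tau\Bigr)
\ge\tfrac12e^{-\mu^2\tau/4}.
\end{equation}
So a grid point is good with probability at least
$N^{-\alpha(1-a')^2/2-O(\eta)}$, independently of the others. By
Chebyshev's inequality there are, with probability tending to one, at
least $N^{1-\alpha(1-a')^2/2-O(\eta)}$ good points, provided this
exponent is positive.

Each good point produces an eigenstate. By \eqref{couple}, a solution
with $|x_0|=1$ has $\rho_n$ between two absolute constants on the first
$\ell_0\simeq\tau_0/\beta^2$ sites. Multiply it by $\chi(n/\ell_0)$,
where $\chi$ is a fixed smooth bump supported in $(0,1)$. The resulting
$\tilde u$ satisfies the boundary condition at any flux, and
$\|(H-E)\tilde u\|\le C\|\tilde u\|/\ell_0$. Hence $H$ has an eigenvalue
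$E'$ within $C\beta^2/\tau_0$ of $E$, with $C$ independent of $\tau_0$.
Different good points give different eigenvalues, since $\beta^2\ll1/m$.

For $\tau_0$ large enough, \eqref{pert} shows that at energy $E'$ every
block has a transfer matrix of norm at most $3e^{a'\tau/2}$. Incomplete
blocks and the initial stretch contribute only a constant factor. For
small $\eta$ and large $\tau$ we therefore have, at $E'$,
\begin{equation}\label{arcs}
\|T(n,n')\|^2\le e^{at/2}\ \ \text{for }0\le n-n'\le N/2,\qquad
\|T(n+N,n)\|\le e^{at/2}.
\end{equation}
Any two sites are joined by an arc of at most $N/2$ sites, so the first
bound gives $\Gamma\le e^{at/2}$, that is $\Lambda\le a/\xi$.

We let $\eta\to0$ and $a'\to a$, and combine this with \eqref{upper1} and
Markov's inequality. We have proved that, in the limit \eqref{limit} and
for every flux,
\begin{equation}\label{res1}
\boxed{\ \mathcal N(a)\doteq N^{\,1-\alpha(1-a)^2/2},\qquad0<a<1 .\ }
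\end{equation}
The exponent changes sign at $a=1-\sqrt{2/\alpha}$. Writing
$y_+=\max(y,0)$, the least localized state in $I$ therefore satisfies
\begin{equation}\label{res2}
\boxed{\ \xi\min\Lambda\to\bigl(1-\sqrt{2/\alpha}\,\bigr)_+
\quad\text{in probability.}\ }
\end{equation}
The upper bound also covers all longer rings, for which
$N/(\xi\ln N)\to\infty$. In that case we use single sites for the pieces
in \eqref{wron} and for $A$ in \eqref{wegner}, and assume only
$|V_n|\le\ln N$. This costs a fixed power of $N$, which is negligible
against the factor $e^{-(q^2/4-o(1))t}$ from \eqref{chern}. So
$\mathcal N(a)=0$ with probability tending to one, for every $a<1$.

The largest single-level current follows from the same estimates. On
$\Omega$ a normalized state has $\max\rho_n\le C/m$, and always
$|j|\le\min\rho_n$. Hence $J\le C(N/m)/\Gamma$, and \eqref{res2} bounds
$\max J$ from above. Conversely, let $\sin\phi\ne0$. Then $j\neq0$,
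because a solution with $j=0$ is a multiple of a real one. The matrix
$T(n+N,n)$ has eigenvectors $(x_n^+,x_n^-)^T$ and
$(\bar x_n^-,\bar x_n^+)^T$, with eigenvalues $e^{\pm i\phi}$. Its
off-diagonal entry thus has modulus
$|\sin\phi|\sqrt{\rho_n^2-j^2}/|j|$. For the states in \eqref{arcs} this
gives $\rho_n\le|j|(1+e^{at/2}/|\sin\phi|)$. Summing over $n$ gives
$J\ge ce^{-at/2}=N^{-a\alpha+o(1)}$. Therefore, for $\sin\phi\ne0$,
\begin{equation}\label{res3}
\boxed{\ \frac{\ln\max J}{\ln N}\to-\bigl(\alpha-\sqrt{2\alpha}\,\bigr)_+
\quad\text{in probability.}\ }
\end{equation}

The flux has dropped out of these exponents. It reappears when we count
states of bounded contrast. For $K>1$ define
\begin{align}
\kappa_1(K)&=\inf_{f(K)=0}
\frac{\int_1^K(x^2-1)f'^2\,dx}{\int_1^Kf^2\,dx},\label{k1}\\
\kappa_0(K)&=\inf_{f(1)=f(K)=0}
\frac{\int_1^Kx^2f'^2\,dx}{\int_1^Kf^2\,dx}
=\frac14+\frac{\pi^2}{\ln^2K}.\label{k0}
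\end{align}
With $x=\cosh r$, $\kappa_1$ is the lowest Dirichlet eigenvalue of the
hyperbolic disc $\cosh r<K$. Thus $\kappa_1=\frac14+\nu^2$, where $\nu$
is the first positive zero of the Legendre function $P_{-1/2+i\nu}(K)$.
The minimizer of \eqref{k0} is $x^{-1/2}\sin(\pi\ln x/\ln K)$, and
inserting it in \eqref{k1} shows that $\kappa_1<\kappa_0$. Both are
continuous in $K$. We put $\kappa=\kappa_1$ if $\sin\phi\ne0$ and
$\kappa=\kappa_0$ if $\sin\phi=0$.

To bound $\mathcal M(K)$ from above, fix $0<\kappa'<\kappa(K)$ and choose
$K'>K$ with $\kappa'<\kappa(K')$. We first show that
\begin{equation}\label{survive}
\mathbb P\bigl(y\le|G(s)v|^2\le K'y\ \text{ for all }s\le\tau\bigr)
\le Ce^{-\kappa'\tau},
\end{equation}
uniformly in $y>0$ and $v$, where $v$ is restricted to $j=0$ if
$\sin\phi=0$. Since $|Gv|^2\ge|j|$, we may replace $y$ by $\max(y,|j|)$
and rescale so that $y=1$ and $|j|\le1$.

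For each such $j$ there is a smooth $f>0$ on $[1,K']$ with
$L_jf<-\kappa'f$. If $|j|=1$, take the ground state of a slightly larger
disc. If $|j|<1$, the lowest Dirichlet eigenvalue of $-L_j$ on $[1,K']$
is at least $\kappa_1(K')$, by comparison of its quadratic form with
\eqref{k1}, and it equals $\kappa_0(K')$ for $j=0$. In this case take the
ground state on a slightly larger interval. The same $f$ works for nearby
values of $j$, so finitely many functions suffice. Up to the exit time
from $[1,K']$, the process $e^{\kappa's}f(|G(s)v|^2)$ is a
supermartingale, which proves \eqref{survive}.

Now fix an energy and an initial vector, with $j=0$ if $\sin\phi=0$, and
consider the event
\begin{equation}\label{flat}
1-o(1)\le\rho_n\le K+o(1),\qquad0\le n\le N .
\end{equation}
By \eqref{couple} and \eqref{survive}, its conditional probability on one
block of duration $\tau$ is at most $Ce^{-\kappa'\tau}+o(1)$. Multiplying
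over the blocks, with $\tau$ large, bounds its probability by
$N^{-2\alpha\kappa'+\eta}$.

Take an energy net of spacing $N^{-1-3\eta}$ and a net of spacing
$N^{-2\eta}$ in the ball $|v|^2\le K$. Together they give
$O(N^{1+11\eta})$ pairs. If $\sin\phi=0$ the eigenstates are real, and we
use only vectors with $v^-=\bar v^+$, which have $j=0$. Normalize an
eigenstate with $\Gamma\le K$ by $\min\rho_n=1$. On $\Omega$ its transfer
matrices are bounded by $N^{\eta+o(1)}$, by \eqref{wron}. By
\eqref{pert}, the solution belonging to the nearest pair differs from it
by $o(1)$ at every site, and so satisfies \eqref{flat}. Two orthogonal
eigenstates cannot share a pair, since each has $\sum|u_n|^2\ge cN$. Hence
\begin{equation}\label{upper2}
\langle\mathcal M(K)\mathbf 1_\Omega\rangle
\le N^{1-2\alpha\kappa'+12\eta+o(1)} .
\end{equation}

For the lower bound we confine the Brownian path to a domain and steer it
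to a matrix which closes the ring. For a fixed vector $v$, the quantity
$|gv|^2$ depends on $g\in SU(1,1)$ only through $w=g^{-1}o$, and we write
it as $\rho_v(w)$. Fix $1<K_1<K$. We choose a unit vector $v$, a smooth
bounded connected domain $D\ni o$ with lowest Dirichlet eigenvalue
$\lambda$, and a matrix $M\in SU(1,1)$, as follows.

If $\sin\phi\ne0$, take $v=(1,0)^T$, so that $\rho_v=\cosh r$. Let $D$ be
the disc $\rho_v<K_1$, which has $\lambda=\kappa_1(K_1)$, and let
$M=R(\phi)$.

If $\sin\phi=0$, take $v=(i,-i)^T/\sqrt2$. In suitable upper half-plane
coordinates $(x,y)$ we have $\rho_v=1/y$. Let $D$ be a long rectangle,
with rounded corners, in the horocyclic strip $|\ln y|<\frac12\ln K_1$.
The trial functions $y^{1/2}\cos(\pi\ln y/\ln K_1)\chi(x/L)$, with $L$
large, show that we can arrange $\lambda\le\kappa_0(K_1)+\eta$. Let
$M=e^{i\phi}(1-i\sigma Q)$, with $\sigma>0$ small.

In both cases $M^{-1}o\in D$, the kernel of $M-e^{i\phi}$ is exactly
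$\mathbb Cv$, and $\rho_v$ varies on $D$ by at most the factor $K_1$.
Fix a small $\delta>0$ and put
$\theta^*=kN-\beta S_{m\lfloor N/m\rfloor}$. Now call a grid point of
$I'$ good if
\begin{equation}\label{good2}
G_k(s)^{-1}o\in D\ \ \text{for }s\le t_k,\qquad
\|R(\theta^*)G_k(t_k)-M\|<\delta .
\end{equation}
Conditionally on $(S_{lm})$ these events are independent, and we claim
that each has probability at least $ce^{-\lambda t_k}$.

By the eigenfunction expansion of the Dirichlet heat kernel, the path
stays in $D$ until time $t_k-1$, and ends in a fixed compact subset, with
probability at least $ce^{-\lambda t_k}$. The set $\{g:g^{-1}o\in D\}$ is
open and connected, and it contains the target $R(-\theta^*)M$. The
matrices $\Xi(1)$, $\Xi(i)$ and their commutator span the Lie algebra. By
Chow's theorem\cite{Chow}, any two points of this set are therefore
joined inside it by a path $\dot g=\Xi(z(s))g$ with piecewise smooth
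$z$. The Stratonovich form of \eqref{sde} is $dG=\Xi(\circ\,dW)G$, so by
the support theorem\cite{SV}, $G$ stays in any given neighbourhood of
such a path with positive probability. This probability is lower
semicontinuous in the starting point and in $\theta^*$. By compactness,
the last unit of time costs only a constant factor, which proves the
claim. With probability tending to one there are thus at least
$N^{1-2\alpha\lambda-O(\eta)}$ good points, provided this exponent is
positive.

It remains to turn a good point into an eigenstate. In this paragraph the
constants do not depend on $\delta$. Along a good path $G_k$ is bounded,
so the errors in \eqref{couple} over the $O(\ln N)$ unit blocks add up to
$o(1)$. Also $\theta_N-\theta^*=o(1)$ on $\Omega$. Hence all transfer
matrices are bounded, and
\begin{equation}\label{near}
|T(n,0)v|^2=\rho_v\bigl(w(\beta^2n)\bigr)+o(1),\qquad
\|T(N,0)-M\|\le2\delta .
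\end{equation}
Define $v_1$ by $T(N,0)(v+v_1)=e^{i\phi}v$, so that $v_1=O(\delta)$. Let
$u$ and $u^{(1)}$ be the solutions starting from $v$ and $v_1$. Let
$\chi_1$ be a smooth function equal to $0$ near $0$ and to $1$ near $1$.
Then $\tilde u_n=u_n+\chi_1(n/N)u_n^{(1)}$ satisfies the boundary
condition in \eqref{gauge} exactly, and
$\|(H-E)\tilde u\|\le C\delta\|\tilde u\|/N$. So there is an eigenvalue
$E'$ with $|E'-E|\le C\delta/N$. By \eqref{pert}, the transfer matrices
at $E'$ and at $E$ differ by $O(\delta)$. The unit initial vector $v'$ of
the eigenstate therefore satisfies $(M-e^{i\phi})v'=O(\delta)$, and so
$v'=v+O(\delta)$ up to a phase. By \eqref{near} its contrast is at most
$K_1+O(\delta)$, which is below $K$ for small $\delta$. Different good
points again give different eigenvalues.

Letting $\eta\to0$, $K_1\to K$ and $\kappa'\to\kappa$, and using
\eqref{upper2}, we obtain in the limit \eqref{limit}
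\begin{equation}\label{res4}
\boxed{\ \mathcal M(K)\doteq N^{\,1-2\alpha\kappa},\qquad
\kappa=\begin{cases}\kappa_1(K),&\sin\phi\ne0,\\
\frac14+\pi^2/\ln^2K,&\sin\phi=0.\end{cases}\ }
\end{equation}

These results correct the conclusion of Ref.~\cite{H}. The window $I$
holds of order $N$ levels, so \eqref{res1} shows that all but a vanishing
fraction of them have $\Lambda>a/\xi$, for every $a<1$ and every flux.
The term of order $\varepsilon^2$ in the inverse localization length
therefore does not vanish. The expansion in Ref.~\cite{H} is made about a
plane wave at fixed $N$, and its Eq.~(10) contains a limit of
$(1+z^N)/(1-z^N)$ on the circle $|z|=1$, where that limit does not exist.
If the circle is approached from $|z|<1$, the same equation returns the
Thouless formula.

There is nevertheless a range of perimeters $N\gg\xi$ in which extended
states exist, and \eqref{res2} locates its end. Since
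$\ln N\simeq\ln\xi$ in the limit \eqref{limit}, the last extended state
is lost at
\begin{equation}\label{threshold}
N_*\simeq2\xi\ln\xi\simeq
\frac{8(4-E_0^2)}{\varepsilon^2}\ln\frac1\varepsilon ,
\end{equation}
where $E_0$ is the point of $I$ nearest to the band centre. By
\eqref{res3}, for $\sin\phi\neq0$ this is also the perimeter up to which
some level carries a current of free electron size, apart from a factor
$N^{o(1)}$.

Finally, \eqref{res4} shows in what sense the flux does delocalize. The
last state of contrast at most $K$ disappears at
$N\simeq\xi\ln\xi/2\kappa$, and any fixed flux with $\sin\phi\ne0$
increases this perimeter by the factor $\kappa_0/\kappa_1>1$. The reason
is that such a flux admits travelling waves, whose envelope is stable to
first order in the backscattering, while real eigenstates are standing
waves. As $K\to\infty$ both constants tend to $\frac14$, and we recover
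\eqref{threshold}. As $K\to1$ the disc becomes Euclidean, and the factor
diverges as $2\pi^2/[j_{0,1}^2(K-1)]$, where $j_{0,1}$ is the first zero
of the Bessel function $J_0$. Our analysis gives exponents and not
prefactors, and it concerns individual levels and not their total current.
It does not cover the band edges, the anomaly at the band
centre\cite{KW}, or the crossover between the two cases of \eqref{res4}
for a flux which tends to zero with $\varepsilon$.

\begin{thebibliography}{99}
\section*{REFERENCES}
\bibitem{BIL} M. B\"uttiker, Y. Imry and R. Landauer, Phys. Lett.
{\bf96A}, 365 (1983).
\bibitem{H} J. Heinrichs, \emph{Absence of localization in a disordered
one-dimensional ring threaded by an Aharonov-Bohm flux}, arXiv preprint
(July 2009).
\bibitem{BY} N. Byers and C.N. Yang, Phys. Rev. Lett. {\bf7}, 46 (1961).
\bibitem{CGRS} H.F. Cheung, Y. Gefen, E.K. Riedel and W.H. Shih, Phys.
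Rev. B {\bf37}, 6050 (1988).
\bibitem{Dor} O.N. Dorokhov, Sov. Phys. JETP {\bf74}, 518 (1992).
\bibitem{Kol} I.V. Kolokolov, JETP {\bf76}, 1099 (1993).
\bibitem{Hae} L. Haeming, \emph{On the bandwidths of periodic
approximations to discrete Schr\"odinger operators}, arXiv:2208.01646.
\bibitem{KVV} E. Kritchevski, B. Valk\'o and B. Vir\'ag, Commun. Math.
Phys. {\bf314}, 775 (2012).
\bibitem{RV} B. Rifkind and B. Vir\'ag, Geom. Funct. Anal. {\bf28}, 1394
(2018).
\bibitem{DL} L. Dumaz and C. Labb\'e, \emph{Localization crossover for
the continuous Anderson Hamiltonian in 1-d}, arXiv:2102.09316;
\emph{The delocalized phase of the Anderson Hamiltonian in 1-d},
arXiv:2102.05393.
\bibitem{Pen} J.B. Pendry, J. Phys. C {\bf20}, 733 (1987).
\bibitem{KS} F. Klopp and J. Schenker, \emph{On the spatial extent of
localized eigenfunctions for random Schr\"odinger operators},
arXiv:2105.13215.
\bibitem{GV} M.E. Gertsenshtein and V.B. Vasil'ev, Theory Probab. Appl.
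{\bf4}, 391 (1959).
\bibitem{Der} B. Derrida, Phys. Rev. B {\bf24}, 2613 (1981).
\bibitem{Th} D.J. Thouless, in \emph{Ill-Condensed Matter}, edited by
R. Balian, R. Maynard and G. Toulouse (North-Holland, Amsterdam, 1979).
\bibitem{Weg} F. Wegner, Z. Phys. B {\bf44}, 9 (1981).
\bibitem{Chow} W.-L. Chow, Math. Ann. {\bf117}, 98 (1939).
\bibitem{SV} D.W. Stroock and S.R.S. Varadhan, in \emph{Proceedings of
the Sixth Berkeley Symposium on Mathematical Statistics and Probability},
Vol. III, p. 333 (University of California Press, 1972).
\bibitem{KW} M. Kappus and F. Wegner, Z. Phys. B {\bf45}, 15 (1981).
\end{thebibliography}
\end{document}
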